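\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mani}{\mathcal X}
\newcommand{\para}{\mathcal S}
\newcommand{\Oh}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\tBer}{\widetilde{\mathrm{Ber}}{}}
\newcommand{\ber}{\mathrm{ber}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HdR}{\mathcal H_{\mathrm{dR}}}
\newcommand{\HSp}{\mathcal H_{\mathrm{Sp},c}}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\mathcal H\mathrm{om}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\define}[1]{\textbf{\boldmath #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
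\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Poincar\'e duality and vanishing cycles]{Poincar\'e duality and vanishing cycles\\ in families of supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when relative Poincar\'e duality between differential and integral forms holds for an arbitrary submersion of supermanifolds. We assume neither local triviality, nor orientability, nor finiteness of the cohomology of the fibers. Berezin fiber integration always maps de Rham cohomology onto the dual of properly supported Spencer cohomology, and the kernel is a single $\Ext^1$ group. In degree $i$ this kernel is zero if and only if the family has no vanishing cycles of dimension $i-1$. Over a base of positive even dimension, the transposed map is an isomorphism if and only if there are no vanishing cycles of dimension $i$, even when the Betti numbers are infinite. This gives the exact range of validity of the duality theorem proved for fiber bundles by Eder, Huerta and Noja, and it turns Buchdahl's vanishing theorem into an equivalence. We conclude by extending Poincar\'e duals and picture changing operators from trivial families to all families.
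\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed form on a manifold is exact when its periods vanish, and every choice of periods is attained by some closed form. Poincar\'e duality combines these two facts: integration identifies de Rham cohomology with the dual of compactly supported cohomology \cite{BottTu}. The statement survives on a supermanifold if the compactly supported side is formed from the Spencer complex of \emph{integral forms} \cite{BerLei, Manin, Noja}.

Field theory requires a version with even and odd parameters. Eder, Huerta and Noja \cite[\S5]{EHN} supplied one for a fiber bundle of supermanifolds $\varphi\colon\mani\to\para$ of relative dimension $m|n$. When $\mani$ and $\para$ are orientable, their theorem says that Berezin integration along the fibers is a perfect pairing between the relative de Rham cohomology sheaf $\HdR^i$ and the properly supported relative Spencer cohomology sheaf $\HSp^{m-i}$. They pass from Verdier duality to this statement by using that the cohomology sheaves are locally free of finite rank.

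Many natural families are not fiber bundles. Local triviality is usually lost on passing to an open subset, such as the region where a parameter-dependent coframe is nondegenerate. Indeed, the families of Ke{\ss}ler \cite{Kessler} are only required to be submersions. Verdier duality remains available in that generality. But the cohomology sheaves need not be locally free or finitely generated, and the duality between them can fail.

In this paper we find exactly when it holds, and we compute the defect when it does not. Let $\varphi$ be any submersion, twist the integral forms by the orientation sheaf of the fibers, and consider the two maps defined by the pairing,
\[
 \PP^i\colon\HdR^i\longrightarrow\HOM_{\Oh_\para}(\HSp^{m-i},\Oh_\para),
 \qquad
 \QQ^i\colon\HSp^{m-i}\longrightarrow\HOM_{\Oh_\para}(\HdR^i,\Oh_\para).
\]
Our first result, Theorem \ref{thm:UCT}, is a short exact sequence
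\[
 0\longrightarrow\Ext^1_{\Oh_\para}(\HSp^{m-i+1},\Oh_\para)\longrightarrow H^i_{\mathrm{dR}}(\mani/\para)
 \xrightarrow{\ \PP^i\ }\Hom_{\Oh_\para}(\HSp^{m-i},\Oh_\para)\longrightarrow0 .
\]
No higher $\Ext$ groups occur, whatever the dimension of the base. The left-hand term consists of the classes that are zero on every fiber, and it is also the closure of zero in the $C^\infty$ topology (Theorem \ref{thm:kernel}).

This term is controlled by the topology of the reduced family. A \emph{vanishing $i$-cycle} is a nonzero real homology class of dimension $i$ in one fiber that becomes zero when pushed into some arbitrarily close fibers. Our main result, Theorem \ref{thm:main}, says that
\begin{align*}
 \PP^i\text{ is an isomorphism}&\iff\text{there are no vanishing $(i-1)$-cycles},\\
 \QQ^i\text{ is an isomorphism}&\iff\text{there are no vanishing $i$-cycles},
\end{align*}
where in the second line $\para$ has positive even dimension. The second line contains no finiteness condition. This is in contrast with a single manifold, for which $\QQ^i$ is an isomorphism only if the $i$-th Betti number is finite. Thus the theorem goes beyond \cite{EHN} even for trivial bundles.

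To our knowledge these equivalences are also new for ordinary manifolds. The closest result in that setting is due to Buchdahl \cite{Buchdahl}, and was recently revisited by Meinrenken \cite[Proposition 3.1]{Meinrenken}. It says that the relative de Rham cohomology of a surjective submersion is zero in degree $i\geq1$ if every fiber has zero reduced cohomology in degrees $i$ and $i-1$. In the other direction, Bertelson \cite[Example 1.4]{Bertelson} observed that the vanishing cycle created by puncturing a foliated manifold makes the top leafwise cohomology non-Hausdorff, and she expected this to extend to more general vanishing cycles; see also \cite[\S3.1]{Meinrenken}. For submersions, Theorem \ref{thm:main} proves this for all homological vanishing cycles, together with the converse. For one-dimensional fibers our criterion is akin to the solvability criterion of Duistermaat and H\"ormander for a real vector field \cite[\S6.4]{DH}.

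Several ideas in the proof have earlier sources. Homotopical vanishing cycles, and their relation to non-Hausdorff groupoids, are familiar in the theory of foliations and submersions \cite{AH, Meigniez}. Our projectivity statement is an analogue of the theorem of Raynaud and Gruson on countably generated flat Mittag-Leffler modules \cite{RG}. Our treatment of $\QQ^i$ is in the spirit of Specker's computation of the dual of $\Z^{\mathbb N}$ \cite{Specker}. At the level of functions rather than cohomology, related automatic continuity and reflexivity theorems were proved by Kali\v snik \cite{Kal1, Kal2}.

Finally, in \cite{EHN} the Poincar\'e dual of an embedded spacetime is constructed for trivial families, and is used to give a meaning to the picture changing operators of \cite{CCG}. We carry this construction over to every family. We do not revisit the analysis of the constraints of three-dimensional supergravity.

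\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:defs} fixes our notion of family and defines vanishing cycles. Section \ref{sec:forms} recalls relative forms and expresses Spencer cohomology through the homology of the fibers. Section \ref{sec:base} contains the core of the argument, which concerns sheaves on the base alone. Section \ref{sec:duality} proves the duality theorems and gives examples. Section \ref{sec:pco} treats Poincar\'e duals and picture changing operators.

\section{Main definitions: families and vanishing cycles}\label{sec:defs}

All supermanifolds are real, smooth, Hausdorff, second countable and without boundary. We refer to \cite{DM, Kessler, Manin} for supergeometry and to \cite[Chapters II and III]{KS} for sheaves. Homology has real coefficients.

\begin{definition}[Family of supermanifolds]
A \define{family} is a submersion of supermanifolds $\varphi\colon\mani\to\para$. We write $m|n$ for its relative dimension, $p|q$ for the dimension of $\para$, and $f\colon M\to B$ for the submersion of reduced manifolds. We put $M_b=f^{-1}(b)$ and $\Oh=\Oh_\para$. A \define{fiber} of $\varphi$ is its base change along a map $\R^{0|k}\to\para$, for any $k\geq0$.
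\end{definition}

A \define{box} is an open set $W\subseteq M$ with relative coordinates $x|\theta$ that identify $\mani|_W$ with $I\times\R^{0|n}\times\para|_V$, where $I\subseteq\R^m$ is an open cube and $V\subseteq B$ is open. Boxes form a basis of the topology of $M$.

\begin{remark}[Even families]\label{rem:even}
Consider a map over $\para$ between two families of relative dimension $m|0$. If it is a diffeomorphism on reduced manifolds, then it is an isomorphism. Indeed, the odd tangent spaces of both families are identified with those of $\para$, so the inverse function theorem applies.
\end{remark}

\begin{remark}[Conventions on modules]\label{rem:modules}
An $\Oh$-module is a sheaf of $\Z_2$-graded modules. The groups $\Hom$ and $\Ext$ include both parities, signs follow the Koszul rule, and $\mathcal E^\vee=\HOM_\Oh(\mathcal E,\Oh)$. Unadorned tensor products are over $\R$. For $U\subseteq B$ open, $\R_U$ is the constant sheaf on $U$ extended by zero, and $\Oh_U=\R_U\otimes\Oh$. Thus $\Ext^a_\Oh(\Oh_U,\mathcal E)=H^a(U,\mathcal E)$.

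Cut-off functions and partitions of unity are always even. Their existence has three standard consequences. First, $\Oh$-modules have no higher cohomology on any open set, so $\Gamma(U,-)$ is exact on them. Second, every germ of an $\Oh$-module is the germ of a global section, so injectivity and surjectivity can be tested on global sections. Third, an $\Oh(B)$-linear map between modules of global sections is local, so it comes from a unique morphism of sheaves.

In a chart of $\para$, a section of $\Oh$ is a smooth map to the Grassmann algebra $\bigwedge\R^q$. We speak of its \define{values} in this sense.
\end{remark}

Let $\ori$ be the orientation sheaf of the vector bundle $\ker df$. It is a real local system of rank one on $M$.

\begin{definition}[Homology sheaves]
The $i$-th \define{homology sheaf} of the family is the sheaf of real vector spaces $\V_i=R^{m-i}f_!\,\ori$ on $B$.
\end{definition}

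By proper base change \cite[\S2.6]{KS}, the formation of $\V_i$ commutes with base change. By classical Poincar\'e duality its stalks are
\[
 (\V_i)_b=H^{m-i}_c(M_b,\ori)=H_i(M_b).
\]
If $W\subseteq M$ is open, the homology sheaf of $f|_W$ maps to $\V_i$. On stalks this is the map induced by the inclusion $W\cap M_b\subseteq M_b$.

\begin{definition}[Separated sheaves and vanishing cycles]
A sheaf $F$ of real vector spaces on $B$ is \define{separated} if the support of every local section is open. It is \define{countably generated} if there are countably many local sections whose germs span every stalk. A \define{vanishing $i$-cycle} of the family is a local section of $\V_i$ whose support is not open.
\end{definition}

Supports are always closed. So $F$ is separated exactly when a section over a connected open set that has one zero germ is identically zero. Equivalently, the \'etal\'e space of $F$ is Hausdorff. The next lemma, which is Ehresmann's argument, connects the definition to the picture given in the introduction.

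\begin{lemma}[Tubes]\label{lem:tube}
Let $C\subseteq M$ be compact and let $b\in B$. There are open sets $V\ni b$ and $T\subseteq f^{-1}(V)$ such that $C\cap f^{-1}(V)\subseteq T$ and $f\colon T\to V$ is diffeomorphic to a projection $G\times V\to V$.
\end{lemma}

\begin{proof}
Let $G\subseteq M_b$ be a relatively compact open set containing $C\cap M_b$. Take coordinates $t$ on $B$ centered at $b$. Lift the coordinate vector fields along $f$, and let $\Phi^1,\dots,\Phi^p$ be the flows of the lifts. For a small cube $V$, the map $(g,t)\mapsto\Phi^1_{t_1}\circ\dots\circ\Phi^p_{t_p}(g)$ is defined on $G\times V$. For each $t$ it is an open embedding of $G$ in $M_t$. Hence it is an open embedding over $V$; call its image $T$. The compact set $f(C\setminus T)$ does not contain $b$. Remove it from $V$, and shrink $T$ accordingly.
\end{proof}

We call $T$ a \define{tube}. Its homology sheaves are constant on $V$. A cycle $z$ in $M_b$ lies in a tube, and so it defines a local section $t\mapsto[z_t]$ of $\V_i$, where $z_t$ is the translate of $z$ in $M_t$. All germs arise in this way. A vanishing cycle therefore amounts to a cycle with $[z]\neq0$ and $[z_{t_j}]=0$ along some sequence $t_j\to b$.

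\begin{lemma}[First properties of homology sheaves]\label{lem:V}
The sheaf $\V_i$ is countably generated. It is separated in each of the following cases:
\begin{enumerate}
\item $f$ is a fiber bundle;
\item $H_i(M_b)=0$ for all $b$;
\item $i=0$ and every $M_b$ is connected;
\item $i=m$.
\end{enumerate}
If $\V_i$ is separated, it remains so after any base change.
\end{lemma}

\begin{proof}
Exhaust $M$ by compact sets $C_l$. For each $l$, cover $B$ by countably many of the sets $V$ that Lemma \ref{lem:tube} provides for $C_l$. Every cycle in every $M_b$ lies in one of the resulting countably many tubes $G\times V$. Each $H_i(G)$ has countable dimension, and the first claim follows.

In case (1) the sheaf is locally constant, and in case (2) it is zero. In case (3) the augmentation embeds it in $\R_B$. In case (4), a section of $\V_m=f_!\ori$ is a locally constant section of $\ori$. Its support in $M$ is open, and so is the image of that support under the submersion $f$. Finally, a section of an inverse image sheaf is locally the pullback of a section, and supports pull back to supports.
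\end{proof}

\section{Differential and integral forms along a submersion}\label{sec:forms}

Let $(\Omega^\bullet,d)$ be the relative de Rham complex of the family. Let $(\Ber^\bullet,\delta)$ be its relative Spencer complex, with terms
\[
 \Ber^{m-k}=\Ber_{\mani/\para}\otimes_{\Oh_\mani}\textstyle\bigwedge^k\mathcal T_{\mani/\para},\qquad k\geq0 .
\]
The definitions in \cite[\S3]{EHN} are local on $\mani$, so they apply to any submersion. Both differentials are $f^{-1}\Oh$-linear. Contraction, written $\sigma\cdot\omega$, makes $\Ber^\bullet$ a differential graded right module over $\Omega^\bullet$. Forms with coefficients in $\ori$ are called \define{twisted}, and we write $\tBer^\bullet=\Ber^\bullet\otimes\ori$. A form on $f^{-1}(U)$ is \define{properly supported} if its support is proper over $U$.

We use the Berezin fiber integral
\[
 \int_{\mani/\para}\colon f_!\tBer^m\longrightarrow\Oh ,
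\]
for which see \cite{BerLei, DM, Kessler}. In relative coordinates it extracts the coefficient of $\theta^1\cdots\theta^n$ and integrates it in $x$. It is independent of the coordinates, is $\Oh$-linear, commutes with base change, and vanishes on $\delta(f_!\tBer^{m-1})$. When $n=0$, the Spencer complex is the de Rham complex and this is the usual integral of twisted $m$-forms.

\subsection{Poincar\'e lemmas}

Given relative coordinates $x|\theta$ with coordinate Berezinian $\ber$, consider the closed integral $0$-form
\[
 Y_{x|\theta}=\pm\,\ber\;\theta^1\cdots\theta^n\otimes\partial_{x^1}\wedge\dots\wedge\partial_{x^m}.
\]
Contracting it with an $m$-form retains only the coefficient of $dx^1\cdots dx^m$ at $\theta=0$. We fix the sign so that
\begin{equation}\label{eq:Ylocal}
 \int_{\mani/\para}Y_{x|\theta}\cdot\beta=\int_{\{\theta=0\}/\para}\beta
\end{equation}
for every properly supported twisted $m$-form $\beta$ on the chart. The following lemma is known \cite{CNR, EHN}. We recall the argument because we need it with parameters.

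\begin{lemma}[Poincar\'e lemmas in a box]\label{lem:PL}
Let $W$ be a box over $V$. The following maps are quasi-isomorphisms:
\[
 \Oh(V)\hookrightarrow\Omega^\bullet(W),\qquad
 \Oh(V)\xrightarrow{\ Y_{x|\theta}\ }\Ber^\bullet(W),\qquad
 (f|_W)_!\tBer^\bullet[m]\xrightarrow{\ \int\ }\Oh_V .
\]
\end{lemma}

\begin{proof}
Each complex is the tensor product of the corresponding complex for $n=0$ with one factor for each odd coordinate $\theta$.

For differential forms this factor has basis $(d\theta)^k$, $\theta(d\theta)^k$ with $k\geq0$, and $d(\theta(d\theta)^k)=(d\theta)^{k+1}$. It is the direct sum of $\R\cdot1$ and a contractible complex. For integral forms the factor has basis $\ber\otimes\partial_\theta^k$, $\ber\,\theta\otimes\partial_\theta^k$, and $\delta(\ber\,\theta\otimes\partial_\theta^k)=\pm k\,\ber\otimes\partial_\theta^{k-1}$. It is the direct sum of $\R\cdot\ber\,\theta$ and a contractible complex.

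We may thus assume $n=0$. The homotopies of the two classical Poincar\'e lemmas \cite[\S4]{BottTu} act only on the variables $x$, so they apply with coefficients in $\Oh$. The homotopy for compact supports preserves proper supports. This proves the lemma over $V$. Outside $V$, both sides of the third map have zero stalks.
\end{proof}

To globalize, we need the local generators to agree in cohomology. We must also allow for the fact that $\Ber^\bullet$ is unbounded below.

\begin{prop}[Spencer cohomology and fiber homology]\label{prop:spencer}
The classes of the forms $Y_{x|\theta}$ glue to a global section $y$ of $\mathcal H^0(\Ber^\bullet)$. It freely generates this sheaf over $f^{-1}\Oh$, and the other cohomology sheaves vanish. Moreover,
\begin{equation}\label{eq:spencer}
 H^j(\Ber^\bullet(M))\cong H^j(M,f^{-1}\Oh),\qquad
 \mathcal H^{m-i}(f_!\tBer^\bullet)\cong\V_i\otimes\Oh .
\end{equation}
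\end{prop}

\begin{proof}
Let $x|\theta$ and $x'|\theta'$ be relative coordinates near a point. Restrict to a small box $W$ for the first system. By Lemma \ref{lem:PL}, $Y_{x'|\theta'}=Y_{x|\theta}\,c+\delta\alpha$ on $W$, with $c\in\Oh(V)$. Choose $\rho\in C_c^\infty(I)$ of integral $1$. Let
\begin{equation}\label{eq:bump}
 \beta=\rho(x)\,dx^1\cdots dx^m ,
\end{equation}
twisted by the orientation of the coordinates $x$. This form is closed and properly supported over $V$. By Stokes' theorem and \eqref{eq:Ylocal},
\[
 c=\int_{\mani/\para}Y_{x'|\theta'}\cdot\beta=\int_{\{\theta'=0\}/\para}\beta .
\]
By Remark \ref{rem:even}, the functions $x$ restrict to relative coordinates on $\{\theta'=0\}$. Computing the last integral in these coordinates gives $c=1$. Together with Lemma \ref{lem:PL}, this proves the first two assertions.

Let $\Psi$ be either of the functors $\Gamma(M,-)$ and $f_!(-\otimes\ori)$. It is left exact and has finite cohomological dimension, and all $\Oh_\mani$-modules are $\Psi$-acyclic. Let $\mathcal B^j\subseteq\Ber^j$ be the image of $\delta$. For $j\leq0$ we have exact sequences
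\[
 0\to\mathcal B^{j-1}\to\Ber^{j-1}\to\mathcal B^j\to0 .
\]
Hence $R^a\Psi(\mathcal B^j)\cong R^{a+r}\Psi(\mathcal B^{j-r})$ for $a\geq1$, $j\leq0$ and $r\geq0$, and this is zero for large $r$. So the subcomplex $\cdots\to\Ber^{-1}\to\mathcal B^0\to0$ has $\Psi$-acyclic terms and stays exact under $\Psi$. The quotient complex $\Ber^0/\mathcal B^0\to\Ber^1\to\cdots$ is then a $\Psi$-acyclic resolution of $f^{-1}\Oh$. It follows that $H^j(\Psi\Ber^\bullet)=R^j\Psi(f^{-1}\Oh)$. It remains to apply the projection formula $R^jf_!(\ori\otimes f^{-1}\Oh)\cong(R^jf_!\ori)\otimes\Oh$ of \cite[\S2.6]{KS}.
\end{proof}

\subsection{The Poincar\'e pairing}

\begin{definition}[Cohomology sheaves and duality maps]
We put
\[
 \HdR^i=\mathcal H^i(f_*\Omega^\bullet),\qquad\HSp^j=\mathcal H^j(f_!\tBer^\bullet).
\]
The \define{Poincar\'e pairing} $\HSp^{m-i}\otimes_\Oh\HdR^i\to\Oh$ is given by $[\sigma]\otimes[\omega]\mapsto\int_{\mani/\para}\sigma\cdot\omega$. Its two adjoints are
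\[
 \PP^i\colon\HdR^i\to(\HSp^{m-i})^\vee,\qquad\QQ^i\colon\HSp^{m-i}\to(\HdR^i)^\vee .
\]
The pairing is \define{perfect in degree $i$} if both are isomorphisms.
\end{definition}

For an oriented fiber bundle, this is the pairing of \cite[\S5.3]{EHN}. By Remark \ref{rem:modules}, the global sections of $\HdR^i$ form the module $H^i_{\mathrm{dR}}(\mani/\para)=H^i(\Omega^\bullet(M))$. Likewise, the global sections of $\HSp^j$ are the cohomology of properly supported twisted integral forms.

\section{Sheaves on the base and their duals}\label{sec:base}

By \eqref{eq:spencer}, Spencer cohomology has the form $F\otimes\Oh$ for a sheaf $F$ of real vector spaces on $B$. We now study such modules without reference to a family. For an $\Oh$-module $\mathcal E$, let $\kappa\colon\mathcal E\to\mathcal E^{\vee\vee}$ be the canonical map.

\subsection{Extensions}

\begin{lemma}[No higher extensions]\label{lem:ext2}
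For every sheaf $F$ of real vector spaces on $B$ and every $a\geq2$, one has $\Ext^a_\Oh(F\otimes\Oh,\Oh)=0$.
\end{lemma}

\begin{proof}
Recall that a flabby sheaf of real vector spaces is injective. Indeed, the sheaves $\R_U$ generate the category, and every subsheaf of $\R_U$ is $\R_{U'}$ for an open $U'\subseteq U$. Baer's criterion \cite[\S1.10]{Tohoku} therefore reduces to flabbiness.

Let $\Oh\to J^\bullet$ be a resolution by injective $\Oh$-modules. These are flabby, and $\Hom_\Oh(F\otimes\Oh,J^\bullet)=\Hom_\R(F,J^\bullet)$. So the group in question is $\Ext^a_\R(F,\Oh)$. Since $H^1(U,\Oh)=0$ for every open $U$, each section of $J^0/\Oh$ over $U$ lifts to $J^0$, and hence extends to $B$. Thus $J^0/\Oh$ is flabby. Then $J^0\to J^0/\Oh$ is an injective resolution of length one of the sheaf of vector spaces $\Oh$.
\end{proof}

The next two propositions decide when $\Ext^1$ vanishes.

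\begin{prop}[Separated sheaves give projective modules]\label{prop:proj}
Let $F$ be countably generated and separated. Then $F\otimes\Oh$ is projective: every epimorphism of $\Oh$-modules $\pi\colon\mathcal E\to F\otimes\Oh$ splits.
\end{prop}

\begin{proof}
Take a sequence of generators $s_k\in F(U_k)$, $k\geq1$. After repeating generators, we may choose compact sets $C_k\subseteq U_k$ such that $\bigoplus_k\R_{\operatorname{int}C_k}\to F$ is still surjective. We construct even lifts $e_k\in\mathcal E(U_k)$ of $s_k\otimes1$ with the following property. For all $t\in B$ and all real numbers $c_j$, the germs at $t$ satisfy
\begin{equation}\label{eq:relations}
 \sum_{j\leq k,\ t\in C_j}c_j\,s_{j,t}=0\quad\Longrightarrow\quad\sum_{j\leq k,\ t\in C_j}c_j\,e_{j,t}=0 .
\end{equation}
Suppose that $e_1,\dots,e_{k-1}$ have been constructed. It suffices to find a lift $e$ of $s_k\otimes1$ such that, for all $t\in U_k$,
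\begin{equation}\label{eq:step}
 s_{k,t}=\sum_{j<k,\ t\in C_j}c_j\,s_{j,t}\quad\Longrightarrow\quad e_t=\sum_{j<k,\ t\in C_j}c_j\,e_{j,t}.
\end{equation}
Given such lifts on the members of an open cover of $U_k$, their average by a partition of unity is again a lift satisfying \eqref{eq:step}. So we need only work near a point $b\in U_k$.

Let $A=\{j<k: b\in C_j\}$. Let $R\subseteq\R^A$ be the space of linear relations among the germs $s_{j,b}$, $j\in A$. By induction, these relations hold among the germs $e_{j,b}$. Since $R$ is finite-dimensional, there is a connected open neighborhood $V$ of $b$, contained in $U_k\cap\bigcap_{j\in A}U_j$, with three properties:
\begin{itemize}
\item every relation in $R$ holds among the sections $e_j|_V$;
\item $V$ does not meet $C_j$ when $j<k$ and $j\notin A$;
\item $s_k\otimes1$ has a lift over $V$.
\end{itemize}
By the second property, the sums in \eqref{eq:step} involve only indices in $A$ when $t\in V$. Because $F$ is separated, a linear relation among $s_k$ and the $s_j$, $j\in A$, that holds at one point of $V$ holds throughout $V$.

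Suppose first that $s_k|_V$ is not a linear combination of the $s_j|_V$, $j\in A$. Then the hypothesis of \eqref{eq:step} holds at no point of $V$, and any lift will do. Otherwise write $s_k=\sum_{j\in A}a_js_j$ on $V$, and put $e=\sum_{j\in A}a_je_j$. If the hypothesis of \eqref{eq:step} holds at $t\in V$, extend $c$ by zero to a vector in $\R^A$. The section $\sum(a_j-c_j)s_j$ vanishes at $t$, hence at $b$. So $a-c\in R$, and the first property gives the conclusion of \eqref{eq:step}. This completes the induction.

By \eqref{eq:relations}, the morphism $\bigoplus_k\R_{\operatorname{int}C_k}\to\mathcal E$ defined by the $e_k$ factors through $F$. The $\Oh$-linear extension of the resulting map $F\to\mathcal E$ is a section of $\pi$.
\end{proof}

\begin{prop}[The effect of a vanishing cycle]\label{prop:nonsep}
Suppose that $F$ is not separated. Then:
\begin{enumerate}
\item $\Ext^1_\Oh(F\otimes\Oh,\Oh)$ is not countably generated as an $\Oh(B)$-module, and in particular it is nonzero;
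\item $\kappa\colon F\otimes\Oh\to(F\otimes\Oh)^{\vee\vee}$ is not injective.
\end{enumerate}
\end{prop}

\begin{proof}
There are a section $s\in F(U)$ with support $Z$, a point $b\in Z$, and distinct points $t_j\in U\setminus Z$ converging to $b$. We may take $U$ to be a chart of $\para$.

(1) The subsheaf $F'\subseteq F$ generated by $s$ is $\R_U/\R_{U\setminus Z}$. Since $H^1(U,\Oh)=0$, the long exact sequence gives
\[
 \Ext^1_\Oh(F'\otimes\Oh,\Oh)=\operatorname{coker}\bigl(\Oh(U)\to\Oh(U\setminus Z)\bigr).
\]
By Lemma \ref{lem:ext2} applied to $F/F'$, the module $\Ext^1_\Oh(F\otimes\Oh,\Oh)$ surjects onto this cokernel.

The points $t_j$ form a closed discrete subset of $U\setminus Z$. So evaluating reduced functions at these points maps the cokernel onto $\R^{\mathbb N}/\ell^\infty$. The ring $\Oh(B)$ acts on this quotient through multiplication by bounded sequences. Given sequences $a^{(1)},a^{(2)},\dots$, the sequence $j\bigl(1+\sum_{l\leq j}|a^{(l)}_j|\bigr)$ is not in the submodule that they generate.

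(2) Choose $g\in C^\infty(U)$ with zero set $Z$, and regard it as a section of $\Oh$ through the chart. Both $s$ and $g$ have nonzero germs at $b$, and hence so does $s\otimes g$. Let $u$ be a section of $(F\otimes\Oh)^\vee$ over an open subset of $U$. The function $u(s\otimes1)$ vanishes off $Z$. So every value of $u(s\otimes g)=u(s\otimes1)g$ is zero, and $\kappa(s\otimes g)=0$.
\end{proof}

\subsection{Reflexivity}

An infinite-dimensional vector space is smaller than its double dual. The following lemma explains why this phenomenon disappears once the base has an even direction.

\begin{lemma}[Linear functionals have proper support]\label{lem:hump}
Assume $p\geq1$. Let $g\colon N\to B$ be a continuous map from a manifold, let $\mathcal E$ be a sheaf of $g^{-1}\Oh$-modules, and let $\lambda\colon g_*\mathcal E\to\Oh$ be $\Oh$-linear. For each $b\in B$ there are a neighborhood $V$ of $b$ and a compact set $C\subseteq N$ such that $\lambda(h)|_V=0$ whenever $h\in\mathcal E(N)$ vanishes near $C$.
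\end{lemma}

\begin{proof}
Fix a chart centered at $b$ and a norm on $\bigwedge\R^q$. Let $C_1\subseteq C_2\subseteq\cdots$ be compact sets whose interiors cover $N$. Since $p\geq1$, a nonzero smooth function on a ball has a nonzero value away from the center. So if the lemma fails, we can choose inductively sections $h_j\in\mathcal E(N)$ and points $b_j$ such that
\[
 h_j=0\text{ near }C_j,\qquad 0<|b_{j+1}|<\tfrac12|b_j|,\qquad \lambda(h_j)(b_j)\neq0 .
\]
After rescaling $h_j$, we have $\|\lambda(h_j)(b_j)\|\geq j$.

Choose cut-off functions $\rho_j\in\Oh(B)$ with pairwise disjoint supports, such that $\rho_j=1$ near $b_j$. The sum $h=\sum_j\rho_jh_j$ is locally finite on $N$, so it defines a section of $\mathcal E$. It agrees with $h_j$ on the preimage of a neighborhood of $b_j$. Hence $\|\lambda(h)(b_j)\|\geq j$ for all $j$, which contradicts the continuity of $\lambda(h)$ at $b$.
\end{proof}

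\begin{prop}[Reflexivity without finiteness]\label{prop:reflexive}
Let $F$ be countably generated and separated. Then $\kappa\colon F\otimes\Oh\to(F\otimes\Oh)^{\vee\vee}$ is injective. If $p\geq1$, it is an isomorphism.
\end{prop}

\begin{proof}
By Proposition \ref{prop:proj}, $F\otimes\Oh$ is a direct summand of a countable sum $\mathcal L=\bigoplus_k\Oh_{U_k}$. Since $\kappa$ is natural, it suffices to treat $\mathcal L$. We have $\mathcal L^\vee(U)=\prod_k\Oh(U\cap U_k)$. In other words, $\mathcal L^\vee=g_*g^{-1}\Oh$ for the obvious map $g\colon N=\coprod_kU_k\to B$.

A nonzero germ of $\mathcal L$ at $b$ has a nonzero $k$-th component for some $k$ with $b\in U_k$. It pairs nontrivially with the section of $\mathcal L^\vee(U_k)$ that has $1$ in position $k$ and $0$ elsewhere. So $\kappa$ is injective.

Now let $p\geq1$, and let $\lambda$ be a section of $\mathcal L^{\vee\vee}$ near $b$. After shrinking $B$, we may assume that $\lambda$ is global. Take $V$ and $C$ from Lemma \ref{lem:hump}. The compact set $C$ meets only finitely many of the summands $U_k$ of $N$, say those with $k\leq r$. For $k\leq r$, choose cut-off functions $\chi_k,\chi_k'$ with compact support in $U_k$, such that $\chi_k=1$ near $C\cap U_k$ and $\chi_k'=1$ near $\supp\chi_k$. Let $\epsilon_k\in\mathcal L^\vee(B)$ have $\chi_k'$ in position $k$ and $0$ elsewhere.

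For $h=(h_k)\in\mathcal L^\vee(B)$, extend $\chi_kh_k$ by zero to an element of $\Oh(B)$. The section $h-\sum_{k\leq r}\epsilon_k\,(\chi_kh_k)$ vanishes near $C$. Therefore
\[
 \lambda(h)=\sum_{k\leq r}\lambda(\epsilon_k)\,\chi_kh_k\qquad\text{on }V .
\]
Thus $\lambda|_V$ is the image under $\kappa$ of the section $(\lambda(\epsilon_k)\chi_k)_{k\leq r}$ of $\mathcal L$.
\end{proof}

\section{Duality for arbitrary families}\label{sec:duality}

We return to a family $\varphi\colon\mani\to\para$, on which we impose no further condition.

\subsection{Verdier duality through the Berezin integral}

The existence of an isomorphism as in the next proposition follows from Section \ref{sec:forms} and Verdier duality for submersions \cite[\S3.3]{KS}. We need to know that it is given by the Berezin integral. We therefore run the usual construction of the dualizing complex directly on integral forms.

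\begin{prop}[Poincar\'e--Verdier duality]\label{prop:verdier}
Let $K=f_!\tBer^\bullet[m]$, and let $\Oh\to J^\bullet$ be an injective resolution of $\Oh$-modules. Up to signs depending on the degree, the map $\omega\mapsto\int_{\mani/\para}(-)\cdot\omega$ defines quasi-isomorphisms
\[
 \Omega^\bullet(M)\longrightarrow\Hom^\bullet_\Oh(K,J^\bullet),\qquad
 f_*\Omega^\bullet\longrightarrow\HOM^\bullet_\Oh(K,J^\bullet)=\mathbf R\HOM_\Oh(K,\Oh).
\]
\end{prop}

\begin{proof}
For $W\subseteq M$ open, put $K_W=(f|_W)_!\tBer^\bullet[m]$ and $D^\bullet(W)=\Hom^\bullet_\Oh(K_W,J^\bullet)$. The complex $K_W$ lies in degrees $\leq0$. So $D^\bullet(W)$ lies in degrees $\geq0$, and each of its terms is a finite product. For $W'\subseteq W$, extension by zero is a monomorphism $K_{W'}\to K_W$. Hence $D^\bullet$ is a complex of presheaves with surjective restriction maps.

For an open cover $\{W_\alpha\}$ of $W$, we claim that
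\[
 \bigoplus_{\alpha,\beta}K_{W_\alpha\cap W_\beta}\longrightarrow\bigoplus_\alpha K_{W_\alpha}\longrightarrow K_W\longrightarrow0
\]
is exact. By cutting off on the base, germs and relations among germs can be represented by compactly supported forms. Let $\{\rho_\alpha\}$ be a partition of unity subordinate to the cover. Surjectivity follows from $\sigma=\sum\rho_\alpha\sigma$. If $\sum\sigma_\alpha=0$, then $\sigma_\alpha=\sum_\beta(\rho_\beta\sigma_\alpha-\rho_\alpha\sigma_\beta)$, which gives exactness in the middle. It follows that $D^\bullet$ is a complex of flabby sheaves on $M$.

A form $\omega\in\Omega^i(W)$ defines a map $K_W^{-i}\to\Oh\subseteq J^0$ by $\sigma\mapsto\int\sigma\cdot\omega$. The Leibniz rule and Stokes' theorem give $\int\delta\sigma\cdot\omega=\pm\int\sigma\cdot d\omega$. After inserting signs, we thus obtain a morphism of complexes of sheaves $\Omega^\bullet\to D^\bullet$.

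Let $W$ be a box over $V$. By Lemma \ref{lem:PL}, the integral $K_W\to\Oh_V$ is a quasi-isomorphism. So it induces a quasi-isomorphism $J^\bullet(V)=\Hom_\Oh(\Oh_V,J^\bullet)\to D^\bullet(W)$. The cohomology of $D^\bullet(W)$ is therefore $\Oh(V)$, placed in degree $0$ and generated by the integral itself. This generator is the image of $1\in\Omega^0(W)$. By Lemma \ref{lem:PL} again, $\Omega^\bullet(W)\to D^\bullet(W)$ is a quasi-isomorphism.

Hence $\Omega^\bullet\to D^\bullet$ is a quasi-isomorphism of bounded below complexes of sheaves. Their terms are acyclic on every open set, so the map remains a quasi-isomorphism on sections over each $f^{-1}(U)$. Finally, $K_{f^{-1}(U)}=\R_U\otimes K$, so $f_*D^\bullet=\HOM^\bullet_\Oh(K,J^\bullet)$.
\end{proof}

\begin{remark}[The dualizing complex]
The dualizing complex of the family is $f^{-1}\Oh\otimes\ori[m]\cong\tBer^\bullet[m]$. In \cite[\S5.1]{EHN} it is written as a shift of the Berezinian sheaf. That formula should be read with the whole twisted Spencer complex in place of its top term, as the map from $\R$ to a point already shows.
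\end{remark}

\subsection{The defect of duality}

\begin{theorem}[Universal coefficients]\label{thm:UCT}
For every family and every $i$, there is an exact sequence of $\Oh(B)$-modules
\[
 0\longrightarrow\Ext^1_\Oh(\HSp^{m-i+1},\Oh)\longrightarrow H^i_{\mathrm{dR}}(\mani/\para)\xrightarrow{\ \PP^i\ }\Hom_\Oh(\HSp^{m-i},\Oh)\longrightarrow0 .
\]
In particular, the morphism of sheaves $\PP^i$ is always surjective. It is an isomorphism if there are no vanishing $(i-1)$-cycles.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:verdier}, the first-quadrant double complex $\Hom_\Oh(K^{-c},J^a)$ gives a spectral sequence
\[
 E_2^{a,c}=\Ext^a_\Oh(\HSp^{m-c},\Oh)\ \Longrightarrow\ H^{a+c}_{\mathrm{dR}}(\mani/\para).
\]
We have $\HSp^{m-c}\cong\V_c\otimes\Oh$ by \eqref{eq:spencer}. By Lemma \ref{lem:ext2}, only the columns $a=0,1$ can be nonzero. This yields exact sequences $0\to E_2^{1,i-1}\to H^i_{\mathrm{dR}}(\mani/\para)\to E_2^{0,i}\to0$. The right-hand map sends a cochain map $K\to J^\bullet[i]$ to the map that it induces on cohomology sheaves. Up to sign, it is therefore $\PP^i$. The last two claims follow from Remark \ref{rem:modules}, Lemma \ref{lem:V} and Proposition \ref{prop:proj}.
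\end{proof}

The $\Ext$ term has several concrete descriptions. We give $\Omega^i(M)$ its usual Fr\'echet topology, that of locally uniform convergence of all derivatives of all coefficients.

\begin{theorem}[Forms with zero periods]\label{thm:kernel}
For a closed form $\omega\in\Omega^i(M)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\PP^i[\omega]=0$;
\item[(b)] for each compact $C\subseteq M$ there is $\eta\in\Omega^{i-1}(M)$ with $\omega=d\eta$ near $C$;
\item[(c)] $\omega$ is a limit of exact forms;
\item[(d)] the pullback of $\omega$ to every fiber of $\varphi$ is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma \ref{lem:tube}, there are finitely many tubes $T_\nu\to V_\nu$ such that the $V_\nu$ cover $f(C)$ and $C\cap f^{-1}(V_\nu)\subseteq T_\nu$. Consider the family $\mani|_{T_\nu}\to\para|_{V_\nu}$. Its properly supported integral forms extend by zero, so $\omega|_{T_\nu}$ satisfies (a) for this family. It has no vanishing cycles, so Theorem \ref{thm:UCT} gives $\omega|_{T_\nu}=d\eta_\nu$.

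Choose $\rho_\nu\in\Oh(B)$ with compact support in $V_\nu$, such that $\sum\rho_\nu=1$ near $f(C)$. Choose cut-off functions $\chi_\nu$ on $\mani$ with compact support in $T_\nu$, equal to $1$ near $C\cap f^{-1}(\supp\rho_\nu)$. Put $\eta=\sum\rho_\nu\chi_\nu\eta_\nu$. Near any point of $C$ and for each $\nu$, either $\rho_\nu=0$ or $\chi_\nu=1$. Since $d$ is $\Oh$-linear, $d\eta=\sum\rho_\nu\omega=\omega$ near $C$.

(b)$\Rightarrow$(c). Apply (b) to an exhaustion of $M$ by compact sets.

(c)$\Rightarrow$(a). Let $\sigma$ be a closed local section of $f_!\tBer^{m-i}$. Each value of $\int\sigma\cdot\omega$ depends continuously on $\omega$, and is zero when $\omega$ is exact.

(b)$\Rightarrow$(d). The pullback of $\omega$ to a fiber again satisfies (b). By the two implications just proved, it satisfies (a) for that fiber. A family over $\R^{0|k}$ has no vanishing cycles, so the pullback is exact by Theorem \ref{thm:UCT}.

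(d)$\Rightarrow$(a). Let $\sigma$ be as above. By base change and Stokes' theorem, the function $\int\sigma\cdot\omega$ pulls back to zero along every map from $\R^{0|k}$. Its values in a chart are pullbacks of this kind, with $k=q$. So it is zero.
\end{proof}

In particular, duality holds for \emph{every} family once de Rham cohomology is replaced by its Hausdorff quotient.

\subsection{Relative Poincar\'e duality}

We can now prove the main result.

\begin{theorem}[Poincar\'e duality and vanishing cycles]\label{thm:main}
Let $\varphi\colon\mani\to\para$ be a submersion of supermanifolds of relative dimension $m|n$, and let $i\in\Z$. The following are equivalent:
\begin{enumerate}
\item the family has no vanishing $i$-cycles;
\item $\PP^{i+1}\colon\HdR^{i+1}\to(\HSp^{m-i-1})^\vee$ is an isomorphism;
\item $d\colon\Omega^i(M)\to\Omega^{i+1}(M)$ has closed range;
\item every closed $(i+1)$-form that is exact on each fiber is exact;
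\item $\HSp^{m-i}$ is a projective $\Oh$-module;
\item $\QQ^i\colon\HSp^{m-i}\to(\HdR^i)^\vee$ is injective.
\end{enumerate}
If $\para$ has positive even dimension, they are also equivalent to:
\begin{enumerate}
\item[(7)] $\QQ^i$ is an isomorphism.
\end{enumerate}
When (1) fails, the kernel of $\PP^{i+1}$ on $H^{i+1}_{\mathrm{dR}}(\mani/\para)$ is not countably generated over $\Oh(B)$.
\end{theorem}

\begin{proof}
Recall that $\HSp^{m-i}\cong\V_i\otimes\Oh$, that $\V_i$ is countably generated, and that (1) says that $\V_i$ is separated. Proposition \ref{prop:proj} gives (1)$\Rightarrow$(5), and Theorem \ref{thm:UCT} gives (5)$\Rightarrow$(2). Theorem \ref{thm:UCT} and Proposition \ref{prop:nonsep}(1) give (2)$\Rightarrow$(1), as well as the last assertion. Since $\PP^{i+1}$ is surjective, Theorem \ref{thm:kernel} shows that (2), (3) and (4) are equivalent.

The map $\QQ^i$ is the composite
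\[
 \HSp^{m-i}\xrightarrow{\ \kappa\ }(\HSp^{m-i})^{\vee\vee}\xrightarrow{\ (\PP^i)^\vee\ }(\HdR^i)^\vee .
\]
The second arrow is injective because $\PP^i$ is surjective. So (6) holds exactly when $\kappa$ is injective. By Propositions \ref{prop:nonsep}(2) and \ref{prop:reflexive}, this is equivalent to (1).

Clearly (7) implies (6). Assume finally that $p\geq1$ and that (1) holds. Then $\kappa$ is an isomorphism by Proposition \ref{prop:reflexive}, and it remains to show that $(\PP^i)^\vee$ is surjective. Note that $\PP^i$ may have a kernel, since vanishing $(i-1)$-cycles are allowed. We must show that every local section $\lambda$ of $(\HdR^i)^\vee$ annihilates this kernel.

After shrinking the base, we may assume that $\lambda$ is global. Let $\mathcal Z^i\subseteq\Omega^i$ be the sheaf of closed forms, and fix $b\in B$. Apply Lemma \ref{lem:hump} to the composite $f_*\mathcal Z^i\to\HdR^i\to\Oh$, obtaining $V$ and $C$. Let $\omega$ be a global closed form with $\PP^i[\omega]=0$. By Theorem \ref{thm:kernel}, there is $\eta$ such that $\omega-d\eta$ vanishes near $C$. Hence $\lambda[\omega]=\lambda[\omega-d\eta]$ vanishes on $V$. The point $b$ was arbitrary, and every germ of $\ker\PP^i$ comes from a global section. So $\lambda$ annihilates $\ker\PP^i$.
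\end{proof}

\begin{corollary}[Perfect pairings]\label{cor:perfect}
If $p\geq1$, the Poincar\'e pairing is perfect in degree $i$ if and only if there are no vanishing cycles of dimension $i-1$ or $i$. In particular, it is perfect in all degrees for every fiber bundle over such a base.

If $p=0$, then $\PP^i$ is always an isomorphism, and the pairing is perfect in degree $i$ if and only if every $H_i(M_b)$ is finite-dimensional.
\end{corollary}

\begin{proof}
The case $p\geq1$ follows from Theorem \ref{thm:main} and Lemma \ref{lem:V}. If $p=0$, there are no vanishing cycles. So $\PP^i$ is an isomorphism, and $\QQ^i$ is identified with $\kappa$. At a point $b$, this is the map $H_i(M_b)\to H_i(M_b)^{**}$ tensored with the finite-dimensional algebra $\bigwedge\R^q$.
\end{proof}

For oriented fiber bundles with finite Betti numbers, we recover the duality between de Rham and Spencer cohomology of \cite[\S\S5.2--5.3]{EHN}. By Lemma \ref{lem:V}, conditions (1)--(6) of Theorem \ref{thm:main} are preserved by every base change.

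\begin{corollary}[Sharp vanishing theorem]
Suppose that $H_i(M_b)=0$ for a dense set of points $b\in B$. Then $H^i_{\mathrm{dR}}(\mani/\para)=0$ if and only if there are no vanishing $(i-1)$-cycles.
\end{corollary}

\begin{proof}
A morphism $\V_i\to\Oh$ sends each local section to a function that vanishes on a dense set, so the morphism is zero. Hence $H^i_{\mathrm{dR}}(\mani/\para)$ equals the kernel of $\PP^i$, and Theorem \ref{thm:main} applies.
\end{proof}

Buchdahl's theorem, quoted in the introduction, follows from this corollary and cases (2) and (3) of Lemma \ref{lem:V}.

\begin{remark}[Exchanging the two complexes]
By \eqref{eq:spencer}, the class $y$ is represented by an even closed form $Y\in\Ber^0(M)$. The map $\omega\mapsto Y\cdot\omega$ is a quasi-isomorphism $\Omega^\bullet\to\Ber^\bullet$. By the proof of Proposition \ref{prop:spencer}, it remains one after applying $f_*$ or $f_!(-\otimes\ori)$. Moreover $(Y\cdot\beta)\cdot\omega=\pm(Y\cdot\omega)\cdot\beta$. Hence Theorem \ref{thm:UCT} and Corollary \ref{cor:perfect} also hold for the pairing of arbitrary integral forms with properly supported twisted differential forms.
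\end{remark}

\subsection{Examples}

The criterion depends only on the reduced family. In each example we give $f\colon M\to B$, and take $\mani=M\times\R^{0|n}$ and $\para=B$.

\begin{example}[Failure of duality]
This is the punctured example of \cite{Bertelson, Meinrenken}. Let $m\geq1$, and project $M=(\R^m\times\R)\setminus\{0\}$ to the last coordinate $t$. The sphere $|x|=1$ is a vanishing $(m-1)$-cycle. We have $\V_m=0$, so $\PP^m=0$. However, the closed form $\omega=(|x|^2+t^2)^{-m}dx^1\cdots dx^m$ is not exact. Its integral over $\{|x|\leq1,\ \theta=0\}$ diverges as $t\to0$, while the integral of a primitive over the sphere would stay bounded.
\end{example}

\begin{example}[Duality with jumping Betti numbers]
Let $M$ be the complement of $(-\infty,0)\times(-\infty,0]$ in $\mathbb C^*\times\R$, projected to $\R$. Then $M_t$ is a slit plane for $t\leq0$, and is $\mathbb C^*$ for $t>0$. The homology of each $M_t$ injects into that of $\mathbb C^*$. So every $\V_i$ is a subsheaf of a constant sheaf, and is separated. The pairing is therefore perfect in all degrees, although $\HSp^1\cong\Oh_{(0,\infty)}$ is not locally free.
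\end{example}

\begin{example}[Duality with infinite Betti numbers]
Let $M=(\mathbb C\setminus\Z)\times B$. Then $\HSp^1\cong\bigoplus_\Z\Oh$ and $\HdR^1\cong\prod_\Z\Oh$. Their pairing is perfect when $B=\R$, but not when $B$ is a point.
\end{example}

\section{Poincar\'e duals and picture changing operators}\label{sec:pco}

In the geometric approach to supergravity, the Lagrangian is an $m$-form $L$ on superspace, which is closed in the situations considered in \cite{CCG, EHN}. Spacetime is an \define{underlying even manifold} \cite{Kessler}: a family $\mani^\ev\to\para$ of relative dimension $m|0$, together with a map $\iota\colon\mani^\ev\to\mani$ over $\para$ that is the identity on reduced manifolds. The action is the integral of $\iota^*L$. A picture changing operator rewrites it as an integral over $\mani$.

Parts (1) and (2) of the next theorem were proved for trivial families with oriented fiber in \cite[\S5.4]{EHN}, and we use the same local formula.

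\begin{theorem}[Poincar\'e duals in any family]
Let $\iota$ be an underlying even manifold of a family $\varphi$.
\begin{enumerate}
\item There is a unique $Y_\iota\in\Ber^0(M)$ such that $\int_{\mani/\para}Y_\iota\cdot L=\int_{\mani^\ev/\para}\iota^*L$ for every properly supported twisted $m$-form $L$.
\item The form $Y_\iota$ is closed and its class is $y$. In particular, this class does not depend on $\iota$.
\item A closed form $Y\in\Ber^0(M)$ satisfies the identity in (1) for every closed properly supported twisted $m$-form $L$ if and only if $Y-Y_\iota$ is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a box with coordinates $x|\theta$. By Remark \ref{rem:even}, the functions $\iota^*x$ are relative coordinates on $\mani^\ev$. So $\iota^*\theta^\alpha=\iota^*u^\alpha(x)$ for some odd functions $u^\alpha$ on $I\times\para|_V$. After replacing $\theta$ by $\theta-u(x)$, the map $\iota$ identifies $\mani^\ev$ with $\{\theta=0\}$ on the box. By \eqref{eq:Ylocal}, the form $Y_{x|\theta}$ has the required property for $L$ compactly supported in the box.

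On any open set, an integral $0$-form is determined by its integrals against compactly supported twisted $m$-forms. Indeed, the contraction of $m$-vectors with $m$-forms is a perfect pairing, and a Berezinian is determined by its integrals against test functions. So the local forms glue to a form $Y_\iota$, and this form is unique. A partition of unity gives (1). Part (2) follows from Proposition \ref{prop:spencer}.

If $Y-Y_\iota$ is exact and $L$ is closed, then $\int(Y-Y_\iota)\cdot L=0$ by Stokes' theorem. For the converse, use \eqref{eq:spencer} to write $[Y-Y_\iota]=y\,c$ with $c\in\Gamma(M,f^{-1}\Oh)$. On a box over $V$, the section $c$ is an element of $\Oh(V)$. Take $L=\beta g$, with $\beta$ as in \eqref{eq:bump} and $g\in\Oh(V)$ compactly supported. Then $0=\int(Y-Y_\iota)\cdot L=cg$ for all such $g$. Hence $c=0$.
\end{proof}

Thus, in any family, one may define a \define{picture changing operator} to be a representative of the canonical class $y$. These are exactly the closed integral $0$-forms that reproduce the spacetime action of every closed, properly supported Lagrangian. Theorem \ref{thm:main} gives a complementary statement, in which there is no condition on the support of the Lagrangian and no continuity assumption.

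\begin{corollary}[Linear actions are Berezin integrals]
Let $\varphi$ be any family over a base of positive even dimension. Let $A$ be an $\Oh(B)$-linear map from the closed $m$-forms on $\mani$ to $\Oh(B)$ that vanishes on exact forms. Then
\[
 A(L)=\int_{\mani/\para}Y\cdot L
\]
for a closed, properly supported, twisted integral $0$-form $Y$. The class of $Y$ in properly supported Spencer cohomology is unique.
\end{corollary}

\begin{proof}
By Remark \ref{rem:modules}, $A$ is a global section of $(\HdR^m)^\vee$. By Lemma \ref{lem:V}(4), no family has vanishing $m$-cycles. So $\QQ^m$ is an isomorphism by Theorem \ref{thm:main}.
\end{proof}

\end{document}
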